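# Two-Loop QCD Corrections to Electroweak Precision Observables in the MSSM with Non-Minimal Flavor Violation

Claude

*Autonomous unpublished manuscript*

## Abstract

The $\mathcal O(\alpha\alpha_s)$ squark and gluino contributions to $\Delta\rho$, which give the leading supersymmetric QCD corrections to $M_W$ and $\sin^2\theta_{\rm eff}$, are calculated in the MSSM with non-minimal flavor violation (NMFV). The result holds for arbitrary complex $6\times6$ squark mass matrices and involves no expansion in masses or mixing angles. The gluino part is expressed through three short loop functions. It agrees with the flavor-conserving results with which we have compared it. We also obtain an upper bound on the one-loop term for any flavor structure. The shift of 140 MeV in $M_W$ reported earlier for left-handed stop–scharm mixing is traced to a violation of $SU(2)$ invariance in the input, and it falls below 2 MeV when the symmetry is imposed. For this scenario, with a gluino mass of 2 TeV, the two-loop terms add about 20%.

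## 1 Introduction

Squarks of the Minimal Supersymmetric Standard Model (MSSM) can affect precision measurements even when they are too heavy to be produced. Their main effect on the $W$ mass and on the effective leptonic mixing angle comes from isospin breaking in their mass matrices. It is described by the correction $\Delta\rho$ to the $\rho$ parameter [1].

Without generation mixing, the theory of $\Delta\rho$ is well developed. The one-loop squark term is given in [2], and the $\mathcal O(\alpha\alpha_s)$ corrections were calculated by Djouadi et al. [3]. Their gluon contribution is compact, while their gluino contribution was so long that only limiting cases were printed. These corrections enter the precise MSSM predictions for $M_W$ [4]. More recently, the $\mathcal O(\alpha_t\alpha_s)$ terms of the third generation were evaluated with complex parameters in the NMSSM [5].

The effects of NMFV on $\Delta\rho$, $M_W$ and $\sin^2\theta_{\rm eff}$ were first calculated by Heinemeyer, Hollik, Merz and Peñaranda [6], at one loop and for two generations. Later work includes three-generation studies [7] and the complete one-loop matching of the general MSSM onto dimension-six operators [8]. For the lightest Higgs-boson mass, the other observable of [6], NMFV effects are known at two loops [9]. To our knowledge, no two-loop result with NMFV exists for $\Delta\rho$.

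Here we derive this result at $\mathcal O(\alpha\alpha_s)$. The gluon part follows from [3] by a short argument. The gluino part requires a new calculation, because the gluino vertices change flavor and new combinations of masses appear in the diagrams. We keep the flavor structure exact by using divided differences, a tool familiar from one-loop flavor calculations [10].

Section 2 fixes the notation. The general result, its derivation and its checks are in Sect. 3. Section 4 applies it to $M_W$ and $\sin^2\theta_{\rm eff}$, and Sect. 5 concludes. The appendix contains the expansion for heavy superpartners.

## 2 Quarks and squarks with non-minimal flavor violation

In the super-CKM basis the squark mass matrices have the block form

$$
\mathcal M_q^2=\begin{pmatrix}M^2_{LL,q}&X_q\\ X_q^\dagger&M^2_{RR,q}\end{pmatrix},\qquad q=u,d .
\tag{1}
$$

We assume that they are positive definite. The two $LL$ blocks contain the same soft mass matrix. Therefore, with $V$ the CKM matrix and $m_{u,d}$ the diagonal quark mass matrices,

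$$
M^2_{LL,u}-VM^2_{LL,d}V^\dagger=m_u^2-Vm_d^2V^\dagger+M_W^2\cos2\beta\equiv\Omega_0 .
\tag{2}
$$

We collect the twelve squarks in a vector $\phi=(\tilde u_L,\tilde d_L,\tilde u_R,\tilde d_R)$ with mass matrix $\mathcal M^2$. Its eigenvectors are $|i\rangle$ and its eigenvalues are $x_i$.

The twelve chiral quarks carry the same labels, so their masses define a matrix on the same space. In $(L,R)$ blocks we set

$$
\mathsf m=\begin{pmatrix}0&m\\ m&0\end{pmatrix},\qquad
P=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad m={\rm diag}(m_u,m_d).
\tag{3}
$$

The eigenvectors of $\mathsf m$ are $|a\rangle=(|q_L\rangle\pm|q_R\rangle)/\sqrt2$, with *signed* eigenvalues $m_a=\pm m_q$. We write $y_a=m_a^2$. The squark indices $i,j,l$ and the quark indices $a,b,c$ each take twelve values.

The gluino mass $M$ is made real and non-negative by moving its phase into $X_q$, and $z=M^2$. The gluino and quartic interactions are

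$$
\mathcal L=-\sqrt2 g_s\left(\phi_L^\dagger T^r\,\bar{\tilde g}^rq_L-\phi_R^\dagger T^r\,\bar{\tilde g}^rq_R+{\rm h.c.}\right)-\frac{g_s^2}{2}\left(\phi^\dagger T^rP\phi\right)^2 .
\tag{4}
$$

In the mass bases the gluino coupling is thus the unitary matrix $U_{ai}=\langle a|P|i\rangle$.

The weak isospin matrices vanish on right-handed fields. On $(u_L,d_L)$ they read

$$
\tau_1=\begin{pmatrix}0&V\\V^\dagger&0\end{pmatrix},\qquad
\tau_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\tag{5}
$$

For either of them we write $\tau_{ij}=\langle i|\tau|j\rangle$ and $\tau_{ab}=\langle a|\tau|b\rangle$. We will use

$$
\tau_1^2=\tau_3^2,\qquad P\tau P=\tau,\qquad P\mathsf mP=-\mathsf m,\qquad \tau\mathsf m\tau=0 .
\tag{6}
$$

Unless stated otherwise, masses and mixings are $\overline{\rm DR}'$ parameters [11] at a scale $Q$. This scheme preserves (2). Squared masses inside logarithms are in units of $Q^2$.

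## 3 $\Delta\rho$ and the precision observables

Let $\delta M_{W,Z}^2(0)$ be the loop corrections to the squared vector-boson masses at zero momentum. Then $\Delta\rho=\delta M_W^2(0)/M_W^2-\delta M_Z^2(0)/M_Z^2$, and the leading shifts of the observables are

$$
\delta M_W\simeq\frac{M_W}{2}\frac{c_W^2}{c_W^2-s_W^2}\Delta\rho ,\qquad
\delta\sin^2\theta_{\rm eff}\simeq-\frac{c_W^2s_W^2}{c_W^2-s_W^2}\Delta\rho .
\tag{7}
$$

The two coefficients are about $56.4$ GeV and $-0.313$. We abbreviate

$$
K=\frac{3G_F}{8\sqrt2\pi^2},\qquad a_s=\frac{\alpha_s}{3\pi},\qquad
\mathcal D\,Y=Y\big|_{\tau=\tau_1}-Y\big|_{\tau=\tau_3}.
$$

Self-energies at zero momentum are second derivatives of the vacuum energy in a constant gauge field. We work in $d=4-2\epsilon$ Euclidean dimensions, with a background $A_\mu\tau$ and the propagators

$$
G_A=\left[(k+A\tau)^2+\mathcal M^2\right]^{-1},\qquad
S_A=\left[i\gamma\!\cdot\!(p+A\tau)+\mathsf m\right]^{-1}.
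\tag{8}
$$

The $W$ corresponds to $\tau_1$ with $A=gW^1/2$, and the $Z$ to $\tau_3$ with $A=gZ/2c_W$. The part of the $Z$ coupling proportional to the electric charge is removed by a shift of the loop momenta. Writing the vacuum energy density as $3\mathcal E/16\pi^2$, with $\mathcal E=\mathcal E_0+A^2\mathcal E_2+\dots$, we have

$$
\Delta\rho=2K\,\mathcal D\,\mathcal E_2 .
\tag{9}
$$

Any term that contains $\tau$ only through $\tau^2$ drops out of (9). Below, $\int_k=16\pi^2\mu^{2\epsilon}\int d^dk/(2\pi)^d$ with $Q^2=4\pi e^{-\gamma_E}\mu^2$. The flavor trace is Tr, the Dirac trace is tr, and $G,S$ denote the propagators at $A=0$.

### 3.1 The one-loop term and an upper bound

Expanding $\mathcal E=\int_k{\rm Tr}\ln G_A^{-1}$ gives $\Delta\rho^{(1)}=-K\int_kk^2\,\mathcal D\,{\rm Tr}(G\tau G\tau)$. Let $G_q(s)$ be the $LL$ block of $(s+\mathcal M_q^2)^{-1}$, and let $\|Y\|^2={\rm Tr}\,Y^\dagger Y$. Inserting (5) completes a square:

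$$
\Delta\rho^{(1)}=K\int_0^\infty\! ds\,s^2\,\big\|G_u-VG_dV^\dagger\big\|^2
=\frac K2\,\mathcal D\sum_{ij}|\tau_{ij}|^2F_0(x_i,x_j),
\tag{10}
$$

$$
F_0(x,y)=x+y-\frac{2xy}{x-y}\ln\frac xy .
$$

The second form is the result of [6], written for three generations. The first shows that it is non-negative for any mixing (see [12] for early positivity results). The quark loop gives $KF_q$, with $F_q=\sum_{u,d}|V_{ud}|^2F_0(m_u^2,m_d^2)\simeq m_t^2$.

Block inversion gives $G_q^{-1}=s+M^2_{LL,q}-X_q(s+M^2_{RR,q})^{-1}X_q^\dagger$. Hence, by (2), for all $s\ge0$,

$$
\big\|G_u^{-1}-VG_d^{-1}V^\dagger\big\|\le\Omega\equiv\|\Omega_0\|+\sum_{q=u,d}\big\|X_q(M^2_{RR,q})^{-1}X_q^\dagger\big\| .
$$

The eigenvalues of $G_q$ are at most $1/(s+m_0^2)$, where $m_0$ is the lightest squark mass. The identity $B-C=B(C^{-1}-B^{-1})C$ then bounds the integrand of (10) by $s^2\Omega^2/(s+m_0^2)^4$, so that

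$$
0\le\Delta\rho^{(1)}\le\frac{K\,\Omega^2}{3m_0^2}.
\tag{11}
$$

The soft $LL$ matrix does not appear in $\Omega$. Flavor mixing in this block can raise the bound only by making a squark light.

### 3.2 Analytical results at $\mathcal O(\alpha\alpha_s)$

We need the subtracted one- and two-loop vacuum integrals [13], $J(x)=x(\ln x-1)$ and the symmetric function

$$
\begin{aligned}
I(x,y,z)={}&\sum_{\rm cyclic}\left[\tfrac12(x-y-z)\ln y\ln z+2x\ln x-\tfrac52x\right]\\
&-R\left[\ln r_+\ln r_--\tfrac12\ln\tfrac xz\ln\tfrac yz-{\rm Li}_2(r_+)-{\rm Li}_2(r_-)+\tfrac{\pi^2}{6}\right].
\end{aligned}
\tag{12}
$$

Here $R^2=x^2+y^2+z^2-2xy-2xz-2yz$ and $r_\pm=[z\pm(x-y)-R]/2z$. In (12) the arguments are ordered so that the last is the largest. From these functions we build

$$
\begin{aligned}
H_x&=J(y)J(z)-J(x)J(y)-J(x)J(z)+(y+z-x)I,\\
W&=\left[(x-z)^2-y(x+z)\right]I+(x-z)\left[J(x)-J(z)\right]J(y).
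\end{aligned}
\tag{13}
$$

The functions $H_y$ and $H_z$ follow from $H_x$ by $x\leftrightarrow y$ and $x\leftrightarrow z$.

Divided differences are denoted by $f[x_1,x_2]=(f(x_1)-f(x_2))/(x_1-x_2)$, by $f[x_1,x_2,x_3]=(f[x_1,x_2]-f[x_2,x_3])/(x_1-x_3)$, and so on. Coinciding arguments and massless quarks are understood as limits.

**The gluino contribution**, which is our main result, is

$$
\boxed{\;
\begin{aligned}
\Delta\rho^{\tilde g}=2Ka_s\Big\{F_q+\mathcal D\Big(&\sum_{aijl}U_{ai}\tau_{ij}\tau_{jl}U^*_{al}\,\varphi_1
+\sum_{abij}\tau_{ba}U_{ai}\tau_{ij}U^*_{bj}\,\varphi_2\\
&+\sum_{abci}\tau_{ab}\tau_{bc}U_{ci}U^*_{ai}\,\varphi_3\Big)\Big\}
\end{aligned}\;}
\tag{14}
$$

with

$$
\begin{aligned}
\varphi_1&=-x_j\,\big\{2H_x+4m_aMI\big\}_{y=y_a}[x_i,x_j,x_l],\\
\varphi_2&=\big\{W+m_am_bH_y-M(m_a+m_b)H_z\big\}[x_i,x_j][y_a,y_b],\\
\varphi_3&=\big\{n_1(y)H_x+n_2(y)I\big\}_{x=x_i}[y_a,y_b,y_c],
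\end{aligned}
\tag{15}
$$

$$
n_1(y)=y+m_am_c-2m_b(m_a+m_c),\qquad
n_2(y)=2M\left[(m_a+m_c-2m_b)y-2m_am_bm_c\right].
$$

The divided differences act on the variables $x$ and $y$, with the explicit factors $m_a,m_b,m_c$ held fixed.

**The gluon and quartic contributions** to the squark loops add up to

$$
\Delta\rho^{g}=Ka_s\,\mathcal D\Big(\sum_{ij}|\tau_{ij}|^2F_1(x_i,x_j)-2\sum_{ijl}\tau_{ij}\tau_{jl}N_{li}\,x_jJ[x_i,x_j,x_l]\Big),
\tag{16}
$$

where $N=\mathcal M^2(7-3\ln\mathcal M^2)+PJ(\mathcal M^2)P$. The function $F_1$ is taken from [3]:

$$
F_1(x,y)=x+y-\frac{2xy}{x-y}\ln\frac xy\left(2+\frac xy\ln\frac xy\right)+\frac{(x+y)x^2}{(x-y)^2}\ln^2\frac xy-2(x-y){\rm Li}_2\!\left(1-\frac xy\right).
$$

Gluon exchange in quark loops belongs to the Standard Model. The difference between the two models at equal quark pole masses is

$$
\Delta\rho^{\rm SUSY}=\Delta\rho^{(1)}+\Delta\rho^g+\Delta\rho^{\tilde g}-K\sum_q\Delta m_q\frac{\partial F_q}{\partial m_q}.
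\tag{17}
$$

Here $\Delta m_q$ is the known one-loop gluino shift of the pole mass [14]. With $\ell_i=\langle q_L|i\rangle$ and $r_i=\langle q_R|i\rangle$,

$$
\begin{aligned}
\Delta m_q&=-a_s\sum_i\left[m_q(|\ell_i|^2+|r_i|^2)\,b_1-2M\,{\rm Re}(\ell_ir_i^*)\,b_0\right],\\
b_n&=-\int_0^1dv\,v^n\ln\left|vx_i+(1-v)z-v(1-v)m_q^2\right| .
\end{aligned}
\tag{18}
$$

We keep $V$ as a running parameter. Converting it to another scheme changes $F_q$ only by terms suppressed by both a light-quark mass squared and an off-diagonal CKM element.

### 3.3 Gluon exchange and quartic interactions

Bold letters denote the unsubtracted integrals, $\mathbf J(x)=\int_k(k^2+x)^{-1}$ and

$$
\mathbf I=\int_k\int_p\frac1{(k^2+x)(p^2+y)(q^2+z)},\qquad q=p-k .
$$

We average over the direction of $A$, so that $A_\mu A_\nu\to A^2\delta_{\mu\nu}/d$. We also multiply all diagrams and counterterms by $d/4$. This does not change their sum, which will be seen to be finite.

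Up to a term in $\tau^2$, the coefficient of $A^2$ in $G_A$ then becomes

$$
\left(k^2G\tau G\tau G-G\tau^2G\right)_{il}=-\sum_j\frac{x_j\,\tau_{ij}\tau_{jl}}{(k^2+x_i)(k^2+x_j)(k^2+x_l)} .
\tag{19}
$$

A change $\delta\mathcal M^2$ of the mass matrix changes the one-loop energy by $\int_k{\rm Tr}(\delta\mathcal M^2G_A)$, that is, by

$$
\delta\mathcal E_2=-\sum_{ijl}\tau_{ij}\tau_{jl}\,(\delta\mathcal M^2)_{li}\;x_j\,\mathbf J[x_i,x_j,x_l].
\tag{20}
$$

Gluon vertices are proportional to the unit matrix in flavor space. The gluon diagrams and their on-shell mass counterterms therefore sum to $\sum_{ij}|\tau_{ij}|^2f(x_i,x_j)$, where the symmetric function $f$ does not depend on the number of squarks or on their mixing. Seagull diagrams have this form too, since $(\tau^2)_{ii}=\sum_j|\tau_{ij}|^2$.

Thus $f$ is fixed by a single unmixed doublet. For that case Eqs. (20)–(22) of the second paper in [3] give $\Delta\rho=2Ka_sF_1$, with $f(x,x)=0$. This yields the first term of (16). The gluon part of the squared pole mass exceeds $x_i$ by $a_sx_i(7-3\ln x_i)$ [3]. Inserting this shift in (20) gives the first term of $N$.

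The quartic vertex contributes $\mathcal E=\tfrac12a_s{\rm Tr}\,(P\int_kG_A)^2$. The other contraction vanishes because the color generators are traceless. Since $\int_kG_A$ has no term linear in $A$, the result is (20) with $\delta\mathcal M^2=a_sP\mathbf J(\mathcal M^2)P$. Minimal subtraction leaves the second term of $N$, which completes (16).

### 3.4 Gluino exchange

All gluino diagrams are generated by one vacuum graph,

$$
\mathcal E^{\tilde g}=a_s\int_k\int_p{\rm tr}\,{\rm Tr}\left[\frac{M-i\gamma\!\cdot\!q}{q^2+z}\,S_A(p)\,P\,G_A(k)\,P\right].
\tag{21}
$$

To obtain (21) from (4), note that the terms of $S_A$ with an odd number of $\gamma$ matrices conserve chirality, while the others flip it. The chiral projectors can therefore be combined into a single factor $(1\pm\gamma_5)/2$. The trace with $\gamma_5$ vanishes because only three independent vectors $p,k,A$ occur. The factor $1/2$ cancels the $(\sqrt2)^2$ of the vertices.

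Put $u=-i\gamma\cdot p$ and $D=p^2+\mathsf m^2$, so that $S=(\mathsf m+u)/D$. There are three ways to distribute the two powers of $A$. Two insertions on the squark line give (19). One insertion on each line gives $\tfrac12\,(S\,i\gamma\!\cdot\!k\,\tau S)\otimes(G\tau G)$. Two insertions on the quark line give

$$
-\tfrac14S\tau\gamma_\mu S\gamma_\mu\tau S=-S\tau\frac{\mathsf m-u/2}{D}\tau S+\frac\epsilon2\,S\tau\frac{\mathsf m-u}{D}\tau S .
\tag{22}
$$

The last term of (22) is treated in Sect. 3.5. With $\Gamma=M-i\gamma\cdot q$, the other terms require the traces

$$
\begin{aligned}
{\rm tr}\,\Gamma(m_a+u)&=-4p\!\cdot\!q+4m_aM,\\
\tfrac12{\rm tr}\,\Gamma(m_b+u)\,i\gamma\!\cdot\!k\,(m_a+u)&=(k^2-q^2)^2-p^2(k^2+q^2)\\
&\quad+2m_am_b\,k\!\cdot\!q+2M(m_a+m_b)\,p\!\cdot\!k,\\
-{\rm tr}\,\Gamma(m_a+u)(m_b-\tfrac u2)(m_c+u)&=-2p\!\cdot\!q\;n_1(-p^2)+n_2(-p^2).
\end{aligned}
\tag{23}
$$

Denominators with the same momentum are combined using

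$$
\prod_{r=1}^n\frac1{k^2+x_r}=(-1)^{n-1}\Big\{\frac1{k^2+x}\Big\}[x_1,\dots,x_n].
$$

Under the divided difference in $y$, an explicit factor $p^2$ may be replaced by $-y$.

The remaining integrals have the three denominators of $\mathbf I$. By $p=k+q$, the numerators $-2p\cdot q$, $2k\cdot q$ and $-2p\cdot k$ integrate to $\mathbf H_x$, $\mathbf H_y$ and $\mathbf H_z$. The numerator $(k^2-q^2)^2+y(k^2+q^2)$ integrates to $\mathbf W$. For this last step one uses

$$
\int_k\int_p\frac{q^2+z}{(k^2+x)(p^2+y)}=(z-x-y)\,\mathbf J(x)\mathbf J(y)
$$

and the same relation with the squark and gluino lines interchanged. We thus obtain the three sums of (14), with bold functions in place of $I$ and $J$ and with coefficients independent of $\epsilon$.

### 3.5 Renormalization

The unsubtracted and subtracted integrals are related by [13]

$$
\begin{aligned}
\mathbf I&=I+\frac{\mathbf J(x)+\mathbf J(y)+\mathbf J(z)}{\epsilon}+\frac{x+y+z}{2}\Big(\frac1{\epsilon^2}-\frac1\epsilon\Big)+\mathcal O(\epsilon),\\
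\mathbf J(x)\mathbf J(y)&=J(x)J(y)-\frac{x\mathbf J(y)+y\mathbf J(x)}{\epsilon}-\frac{xy}{\epsilon^2}+\mathcal O(\epsilon).
\end{aligned}
\tag{24}
$$

Consider first the poles with polynomial residues. After the divided differences are taken, these residues are polynomials of mass dimension two. Their flavor sums either contain only $\tau^2$ or are proportional to ${\rm Tr}(\tau\mathsf m\tau\mathsf m)=0$. They drop out of (9).

The terms of the form $\mathbf J/\epsilon$ have the coefficients

$$
\begin{aligned}
\varphi_1:&\quad-x_j\big\{(4y_a+4z+4m_aM-2x)\mathbf J(x)\big\}[x_i,x_j,x_l],\\
\varphi_2:&\quad-2\big\{x\mathbf J(x)\big\}[x_i,x_j]+\big\{(2m_am_b-y)\mathbf J(y)\big\}[y_a,y_b],\\
\varphi_3:&\quad2\mathbf J(x_i)+\big\{(yn_1+n_2)\mathbf J(y)\big\}[y_a,y_b,y_c].
\end{aligned}
\tag{25}
$$

We sum them using (6), the unitarity of $U$, and the product rule

$$
\{xf\}[x_1,\dots,x_n]=x_1f[x_1,\dots,x_n]+f[x_2,\dots,x_n].
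$$

The terms $2x_j\mathbf J[x_i,x_j]$ cancel between $\varphi_1$ and $\varphi_2$, and the terms $2\mathbf J(x_i)$ cancel between $\varphi_2$ and $\varphi_3$. In the part with $\mathbf J(y)$, terms odd in a signed mass cancel, because $|\tau_{ab}|^2$ does not depend on the signs. What remains in $\mathcal E_2$ is

$$
\begin{aligned}
\frac{a_s}{\epsilon}\Big(&-\sum_{ijl}\tau_{ij}\tau_{jl}\left(4\mathsf m^2+4M^2-4M\mathsf m-2\mathcal M^2\right)_{li}x_j\mathbf J[x_i,x_j,x_l]\\
&+2\sum_{ab}|\tau_{ab}|^2y_a\{y\mathbf J\}[y_a,y_b,y_a]\Big).
\end{aligned}
\tag{26}
$$

The gluino parts of the mass counterterms are

$$
\delta\mathcal M^2=\frac{a_s}{\epsilon}\left(2\mathcal M^2-4\mathsf m^2-4M^2+4M\mathsf m\right),\qquad
\delta\mathsf m=\frac{a_s}{\epsilon}\,\mathsf m .
\tag{27}
$$

By (20), the first cancels the first line of (26). The second enters through $-\tfrac12\int_p{\rm tr\,Tr}(\delta\mathsf m\,S_A)$. With the first term of (22) it cancels the second line of (26). Both cancellations hold for the full functions $\mathbf J$, so they leave no finite remainder.

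It remains to include the $\mathcal O(\epsilon)$ term of (22). It multiplies the quark self-energy subloop together with its mass counterterm,

$$
a_s\left[\int_k\frac{\Gamma\,PGP}{q^2+z}-\frac{\mathsf m}{2\epsilon}\right]=\frac{a_s}{\epsilon}\left(M-\frac12S^{-1}\right)+\text{finite}.
$$

After $\mathcal D$ is applied, the $p$ integral converges. Indeed, the up–down difference of the middle propagator falls as $p^{-3}$, so the integrand is at most of order $p^{-4}\ln p$. That leading term cancels between the up and down sectors in the flavor trace. Hence only the pole of the subloop contributes.

The part proportional to $M$ is odd in $\mathsf m$ and has zero trace. The rest gives

$$
-a_s\,\mathcal D\int_pp^2\,{\rm Tr}\left(\tau D^{-1}\tau D^{-1}\right)=a_sF_q ,
\tag{28}
$$

by the same algebra as in (10). This is the first term of (14), and the derivation is complete.

### 3.6 Comparison with known results

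*Running masses.* The gluon and quartic counterterms are $\delta\mathcal M^2=a_s(-3\mathcal M^2+P\mathcal M^2P)/\epsilon$ and $\delta\mathsf m=-3a_s\mathsf m/\epsilon$. Adding (27) gives the known strong-interaction terms of the renormalization-group equations [15]. For $16\pi^2\,d/d\ln Q$ they are $-\frac{16}3g_s^2m_q$ for a quark mass, $-\frac{32}3g_s^2M^2$ for a soft mass squared, and $\frac{32}3g_s^2M$ for a trilinear parameter.

*Exact supersymmetry.* Take $M=0$, $\mathcal M^2=\mathsf m^2$ and $Q=m_t$, with all other quarks massless. After applying $\mathcal D$, the three sums in (14) equal

$$
\left(-3-\tfrac{\pi^2}3\right)m_t^2,\qquad\left(2+\tfrac{\pi^2}3\right)m_t^2,\qquad-4m_t^2 .
$$

The gluino shifts of the squared stop and top pole masses are $+2a_sm_t^2$ and $-2a_sm_t^2$. They cancel in the conversion to the on-shell scheme. Hence $\Delta\rho^{\tilde g}=-\frac83\frac{\alpha_s}{\pi}Km_t^2$, which is the published value [3,16].

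*Massless gluino.* Take one unmixed doublet with $m_b=M=0$, and write $x=m^2_{\tilde t_L}$, $b=m^2_{\tilde b_L}$, $t=m_t^2$. The three sums give the coefficient of ${\rm Li}_2(1-t/b)$ as

$$
2Ka_s(b-t)^2\left[-\frac{2b}{(b-x)^2}-\frac{2b}{t(b-x)}+\frac1t\right]
=-2Ka_s\frac{(b-t)^2(b^2-x^2+2bt)}{t\,(b-x)^2}.
$$

This agrees with Sect. 4.2 of the second paper in [3].

Two further checks, both with arbitrary $LL$ and $RR$ flavor mixing, are given in the appendix.

## 4 Evaluation for $M_W$ and $\sin^2\theta_{\rm eff}$

We now take $X_q=0$ and superpartners much heavier than the top quark. We neglect the other quark masses and the electroweak $D$-terms. This case contains, in this approximation, the no-mixing scenario of [6]. There all diagonal soft masses equal $M_S$, and the $\tilde c_L$–$\tilde t_L$ entry is $\lambda M_S^2$. The numbers below follow by substitution in closed formulas.

### 4.1 The one-loop shift

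The numerical analysis of [6] uses the same $\lambda$ in the up and down sectors, together with a CKM angle $\theta=0.04$. This choice violates (2), a relation that is mentioned in [6] and imposed in [7].

In the space of the second and third generations, the left side of (2) then becomes $\frac12m_t^2(1-\sigma_3)-2\theta\lambda M_S^2\sigma_3$, to first order in $\theta$. Expanding the propagator difference in (10) to first order in this matrix gives

$$
\Delta\rho^{(1)}\simeq\frac{K}{M_S^2}\left[\frac{m_t^4}{6(1-\lambda^2)}+\left(m_t^2+4\theta\lambda M_S^2\right)^2\frac{F_0(1+\lambda,1-\lambda)}{8\lambda^2}\right].
\tag{29}
$$

For $M_S=2$ TeV, $\lambda=0.6$ and $m_t=175$ GeV, this gives $\delta M_W\simeq139$ MeV, matching the largest shift quoted in [6]. It also explains the growth with $M_S$ and the dependence on the sign of $\theta\lambda$ found there.

When (2) is imposed, the term $4\theta\lambda M_S^2$ is absent and the same point gives $\delta M_W\simeq1.8$ MeV. The large shift therefore does not constrain $\lambda$ in the gauge-invariant theory.

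### 4.2 The two-loop shift

We choose $Q=M$ and use $M^2$ as the unit of squared mass. In this subsection and in the appendix, $x_i$ are the eigenvalues of the soft $LL$ matrix, and $w_i$ are the squared moduli of the $\tilde t_L$ components of its eigenvectors. The corresponding quantities for the up-type $RR$ matrix are $x_i'$ and $w_i'$. Both matrices are arbitrary.

With $L=\ln(m_t^2/M^2)$, the expansion of (17) derived in the appendix reads

$$
\Delta\rho^{\rm SUSY}=K\frac{m_t^4}{M^2}\,(c_0+a_sc_1),\qquad
c_0=\sum_{ij}w_iw_j\frac{F_0(x_i,x_j)}{(x_i-x_j)^2},
\tag{30}
$$

$$
\begin{aligned}
c_1={}&\sum_{ij}w_iw_j\left\{\frac{\bar F(x_i,x_j)}{(x_i-x_j)^2}+f_1[x_i,x_i,x_j,x_j]+f_2[x_i,x_j]\right\}\\
&-\sum_iw_i\left[4f_4+(2+4L)f_3\right](x_i)-\sum_iw_i'\left[2f_4+2Lf_3\right](x_i'),
\end{aligned}
\tag{31}
$$

up to higher powers of $m_t^2$. With $\xi=x-1$, $l=\ln x$ and $\Lambda={\rm Li}_2(1-x)$, the functions are

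$$
\begin{aligned}
\bar F(x,y)&=2F_1+\left[x(6-2\ln x)\partial_x+y(6-2\ln y)\partial_y\right]F_0,\\
f_1&=2(3x^2+4x-3)\Lambda+2x(x+7)l,\\
f_2&=\frac{2x(x-2)l}{\xi^2}+\frac2\xi,\qquad
f_3=\frac{2xl}{\xi^4}+\frac{x^2-5x-2}{3\xi^3},\\
f_4&=\frac{4x\Lambda}{\xi^4}+\frac{x(6+6x-x^2)l}{3\xi^4}+\frac{4+7x-5x^2}{18\xi^3}.
\end{aligned}
\tag{32}
$$

For the scenario above with $M=M_S$, one has $x_{1,2}=1\pm\lambda$, $w_{1,2}=\frac12$ and $x'=1$. The last three rows of the table use the illustrative running values $m_t=150$ GeV and $\alpha_s=0.09$ at $M_S=2$ TeV.

| | $\lambda=0$ | $\lambda=0.6$ |
|---|---|---|
| $c_0$ | $1/3$ | $0.441$ |
| $c_1$, gluon and quartic | $11/3$ | $5.25$ |
| $c_1$, gluino | $-8/9-L$ | $-2.22-1.12L$ |
| two-loop / one-loop | 23% | 19% |
| $\delta M_W$ | 0.92 MeV | 1.18 MeV |
| $\delta\sin^2\theta_{\rm eff}$ | $-5.1\times10^{-6}$ | $-6.5\times10^{-6}$ |

The gluino term is enhanced by $\ln(M^2/m_t^2)$ and is comparable to the gluon term. The last sum in (31) also makes $\Delta\rho$ depend on $\tilde c_R$–$\tilde t_R$ mixing, which has no effect at one loop when $X_q=0$.

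## 5 Conclusions

We have extended the calculation of $\Delta\rho$ in the MSSM with NMFV to two loops in the strong interaction. Equations (14)–(17) give the full $\mathcal O(\alpha\alpha_s)$ squark and gluino contribution for three generations, with arbitrary $LL$, $LR$ and $RR$ mixing and arbitrary phases. They also provide a short form of the gluino correction in the flavor-conserving case.

At one loop, $\Delta\rho$ obeys the bound (11). With $SU(2)$-invariant input, $LL$ mixing cannot produce an effect that grows with the SUSY scale. In the scenario considered, the shift in $M_W$ is of order 1 MeV rather than 140 MeV, and the two-loop terms amount to about one fifth of the one-loop term.

Our predictions for $M_W$ and $\sin^2\theta_{\rm eff}$ use the approximation (7), so momentum-dependent self-energy terms are not included. Larger effects require light squarks or large $LR$ entries. The general formulas cover these cases, but we have not scanned them against flavor and vacuum-stability constraints.

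## Appendix: The expansion for heavy superpartners

Set $z=Q^2=1$ and $t=m_t^2$, and expand $I=\sum_ny^n(I_n+i_n\ln y)$. Equation (12) gives $i_0=0$ and

$$
I_0=\xi\Lambda+2xl-\tfrac52(x+1),\qquad
I_1=\frac{xl-(x+1)\Lambda}{\xi}-\frac32,\qquad i_1=1-\frac{xl}{\xi}.
$$

A position-space propagator of squared mass $x$ satisfies $(x\partial_x^2+\epsilon\partial_x)\Delta(r)=r^2\Delta(r)/4$. Together with (24), this implies $x\partial_x^2I=y\partial_y^2I$. Therefore

$$
n(n+1)\,i_{n+1}=x\,i_n'',\qquad n(n+1)I_{n+1}+(2n+1)\,i_{n+1}=xI_n'',
$$

with the solutions

$$
\begin{aligned}
i_2&=\frac{x+1}{2\xi^2}-\frac{xl}{\xi^3},&
I_2&=-\frac{2x\Lambda}{\xi^3}-\frac{x^2l}{2\xi^3}-\frac{3(x+1)}{4\xi^2},\\
i_3&=\frac{x^2+10x+1}{6\xi^4}-\frac{x(x+1)l}{\xi^5},&
I_3&=-\frac{2x(x+1)\Lambda}{\xi^5}-\frac{x^2(x+9)l}{6\xi^5}-\frac{5x^2+74x+5}{36\xi^4}.
\end{aligned}
$$

Through (13) these determine the coefficients in $H_x=\sum y^n(H_n+h_n\ln y)$ and $W=\sum y^n(W_n+\omega_n\ln y)$. One finds $h_1=\omega_1=0$ and

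$$
\omega_2'+h_2=1,\qquad\omega_3'=0,\qquad W_3'=h_3=f_3,\qquad H_3+h_3=f_4 .
\tag{33}
$$

Write $\langle f\rangle=\sum_iw_if(x_i)$. Let $\langle\!\langle\cdot\rangle\!\rangle$ denote the double average with weights $w_iw_j$, and abbreviate $[x_i,x_j]$ as $[ij]$. The up-type $LL$ matrix differs from the soft one by $t$ times the projector on $\tilde t_L$. The average over its eigenstates is therefore

$$
\langle f\rangle_u=\langle f\rangle+t\,\langle\!\langle f[ij]\rangle\!\rangle+\mathcal O(t^2).
$$

The analogous average over the right-handed up-type squarks is $\langle f\rangle_{u,R}$.

The two insertions of $\tau$ divide each loop into two segments. If these carry top masses squared $t_1$ and $t_2$, then $\mathcal D$ forms the combination $\Phi(t,0)+\Phi(0,t)-\Phi(t,t)-\Phi(0,0)$ of the corresponding sum $\Phi(t_1,t_2)$. For analytic terms this equals $-t^2\partial_1\partial_2\Phi$ at leading order.

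For a symmetric function $F$ that vanishes at equal arguments, this gives

$$
\tfrac12\mathcal D\sum|\tau_{ij}|^2F=t^2\,\langle\!\langle F(x_i,x_j)/(x_i-x_j)^2\rangle\!\rangle .
$$

Since $P$ commutes with $\mathcal M^2$ when $X_q=0$, we have $N=\mathcal M^2(6-2\ln\mathcal M^2)$. This yields $c_0$ and the $\bar F$ term of (31).

In (14) the terms linear in $M$ vanish for $X_q=0$. Through order $t^2$, the three sums are

$$
\begin{aligned}
C_1={}&t^2\,\langle\!\langle\{(xH_0)'+2xH_1\}[iijj]\rangle\!\rangle,\\
C_2={}&-t\langle\omega_2'\rangle-t^2\,\langle\!\langle W_1[iijj]+\{W_2'+(L+1)\omega_2'\}[ij]\rangle\!\rangle-t^2\langle W_3'+(L+1)\omega_3'\rangle,\\
C_3={}&-\tfrac32t\langle h_2\rangle-t^2\,\langle\!\langle\{H_2+(L+\tfrac32)h_2\}[ij]\rangle\!\rangle-t^2\langle2H_3+(2L+\tfrac52)h_3\rangle\\
&-\tfrac12t\langle h_2\rangle_{u,R}-t^2\langle H_3+(L+\tfrac32)h_3\rangle_{u,R}.
\end{aligned}
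$$

The first line of $C_3$ comes from the term $y$ in $n_1$, and the second from the term $m_am_c$.

In (18) one has $2b_1=h_2+th_3+\mathcal O(t^2)$. The last two terms of (17) thus add up to

$$
Ka_s\Big\{2(t+C_1+C_2+C_3)+t\langle h_2+th_3\rangle_u+t\langle h_2+th_3\rangle_{u,R}\Big\}.
\tag{34}
$$

The term of order $t$ is proportional to $1-\langle\omega_2'+h_2\rangle$, which vanishes by (33). Heavy superpartners therefore decouple for any $LL$ and $RR$ mixing. This cancellation tests the finite term (28).

The terms of order $t^2$ give the rest of (31), with

$$
f_1=2\{(xH_0)'+2xH_1-W_1\},\qquad f_2=-2(W_2'+H_2).
$$

These equal the functions in (32), up to polynomials that the divided differences remove.

Finally, for a gluino much heavier than the squarks, the leading non-polynomial part of $f_1$ is $(8x+7x^2)\ln x$. The one-loop term can be written as $Kt^2\langle\!\langle\{x^2\ln x\}[iijj]\rangle\!\rangle$. Inserting in it the one-loop gluino threshold $\delta\mathcal M^2=a_s(4M^2+4\mathsf m^2-\mathcal M^2)$ produces exactly the same terms. A heavy gluino thus only redefines the squark masses, as decoupling requires.

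## References

[1] M. Veltman, Nucl. Phys. B 123 (1977) 89.

[2] R. Barbieri and L. Maiani, Nucl. Phys. B 224 (1983) 32; M. Drees and K. Hagiwara, Phys. Rev. D 42 (1990) 1709.

[3] A. Djouadi, P. Gambino, S. Heinemeyer, W. Hollik, C. Jünger and G. Weiglein, hep-ph/9612363; hep-ph/9710438.

[4] S. Heinemeyer, W. Hollik, D. Stöckinger, A. M. Weber and G. Weiglein, hep-ph/0604147; E. Bagnaschi, M. Chakraborti, S. Heinemeyer, I. Saha and G. Weiglein, arXiv:2203.15710.

[5] T. N. Dao, M. Gabelmann and M. Mühlleitner, arXiv:2308.04059.

[6] S. Heinemeyer, W. Hollik, F. Merz and S. Peñaranda, hep-ph/0403228.

[7] M. E. Gómez, S. Heinemeyer and M. Rehman, arXiv:1501.02258.

[8] S. Kraml, A. Lessa, S. Prakash and F. Wilsch, arXiv:2506.05201.

[9] M. D. Goodsell, K. Nickel and F. Staub, arXiv:1511.01904.

[10] A. Dedes, M. Paraskevas, J. Rosiek, K. Suxho and K. Tamvakis, arXiv:1504.00960.

[11] I. Jack, D. R. T. Jones, S. P. Martin, M. T. Vaughn and Y. Yamada, hep-ph/9407291.

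[12] M. B. Einhorn, D. R. T. Jones and M. Veltman, Nucl. Phys. B 191 (1981) 146.

[13] C. Ford, I. Jack and D. R. T. Jones, Nucl. Phys. B 387 (1992) 373; S. P. Martin, hep-ph/0111209; hep-ph/0307101.

[14] D. M. Pierce, J. A. Bagger, K. T. Matchev and R.-J. Zhang, hep-ph/9606211.

[15] S. P. Martin and M. T. Vaughn, hep-ph/9311340.

[16] G. Weiglein, hep-ph/9708321.
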